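# Sharp interior and global Hölder regularity for the fractional (p,q)-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal Hölder exponent, in the interior and up to the boundary, for weak solutions of $(-\Delta)^{s_1}_{p_1}u+(-\Delta)^{s_2}_{p_2}u=f$ with $f\in L^\gamma$. The results hold for all $p_1,p_2>1$ and all $s_1,s_2\in(0,1)$, and the exponent is attained except at two borderline values of $\gamma$. For a single fractional $p$-Laplacian of order $s$, this proves a conjecture of Iannizzotto and Mosconi for every $\gamma\ne N/s$. We show that the conjecture fails at $\gamma=N/s$.

## 1. Results

Let $N\ge1$, $p_1,p_2\in(1,\infty)$ and $0<s_2\le s_1<1$. No relation between $p_1$ and $p_2$ is assumed, so the ordering of the $s_i$ is only a labelling. Write $J_i(t)=|t|^{p_i-2}t$ and $\delta u=u(x)-u(y)$. Define $L_i=(-\Delta)^{s_i}_{p_i}$ and $L$ by
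$$\langle L_iu,\phi\rangle=\iint_{\mathbb R^{2N}}\frac{J_i(\delta u)\,\delta\phi}{|x-y|^{N+s_ip_i}}\,dx\,dy,\qquad L=L_1+L_2 .$$
The case $(p_1,s_1)=(p_2,s_2)$ is the fractional $p$-Laplacian. We write $[\cdot]_i$ for the Gagliardo seminorm of $W^{s_i,p_i}(\mathbb R^N)$.

A *local solution* of $Lu=f$ in an open set $\Omega$ satisfies $u\in W^{s_i,p_i}_{\rm loc}(\Omega)$ and $\int|u|^{p_i-1}(1+|x|)^{-N-s_ip_i}dx<\infty$ for $i=1,2$, and $\langle Lu,\phi\rangle=\int f\phi$ for all $\phi\in C_c^\infty(\Omega)$. For bounded $\Omega$, the *Dirichlet solution* is the minimiser of $\sum_i\frac1{p_i}[u]_i^{p_i}-\int fu$ on
$$X_0(\Omega)=\{u\in W^{s_1,p_1}(\mathbb R^N)\cap W^{s_2,p_2}(\mathbb R^N):u=0\text{ a.e. outside }\Omega\}.$$

For $1\le\gamma\le\infty$ we take $f$ in the space $M^\gamma\supset L^\gamma$ with norm
$$\|f\|_{M^\gamma}=\sup_{0<|E|<\infty}|E|^{1/\gamma-1}\int_E|f| .$$
This is weak $L^\gamma$ if $1<\gamma<\infty$, and $L^\gamma$ otherwise. Put
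$$\mu=\frac N\gamma,\qquad \Theta=\Theta(\mu)=\max_{i=1,2}\frac{s_ip_i-\mu}{p_i-1}.$$
**Throughout we assume $\Theta>0$, and $j$ denotes an index attaining the maximum.** Note that $\Theta-s_1$ has the same sign as $\gamma-N/s_1$.

**Theorem 1 (interior regularity).** *Let $u$ be a local solution of $Lu=f\in M^\gamma_{\rm loc}(\Omega)$. Then $u$ is locally bounded, and:*

*(a) if $\Theta<1$, then $u\in C^{0,\Theta}_{\rm loc}(\Omega)$;*

*(b) if $\Theta>1$, then $u\in C^{0,1}_{\rm loc}(\Omega)$.*

*If $B_R(x_0)\Subset\Omega$, the norm on $B_{R/2}(x_0)$ is bounded in terms of $N,p_i,s_i,\gamma,R$ and an upper bound for*
$$\|u\|_{L^\infty(B_R(x_0))}+\|f\|_{M^\gamma(B_R(x_0))}+\sum_i\int_{B_R(x_0)^c}\frac{|u(y)|^{p_i-1}}{|y-x_0|^{N+s_ip_i}}\,dy .$$

**Theorem 2 (global regularity).** *Let $\Omega$ be a bounded open set with a uniform exterior ball condition, and let $f\in M^\gamma(\Omega)$ with $\gamma\neq N/s_1$. Then the Dirichlet solution satisfies*
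$$u\in C^{0,\min\{\Theta,s_1\}}(\mathbb R^N).$$
*Its norm is bounded in terms of $N,p_i,s_i,\gamma,\Omega$ and an upper bound for $\|f\|_{M^\gamma}$.*

In the borderline cases $\Theta=1$ and $\gamma=N/s_1$, lowering $\gamma$ gives every exponent below $1$ and $s_1$, respectively.

**Theorem 3 (sharpness).** *Consider Dirichlet solutions in $\Omega=B_1$.*

*(a) For all parameters and $\Theta<\alpha\le1$, there is $f\in L^\gamma$ with $u\notin C^{0,\alpha}_{\rm loc}(B_1)$.*

*(b) For all parameters and $f=2+x_1$, we have $u\notin C^{0,\alpha}(\mathbb R^N)$ for every $\alpha>s_1$.*

*(c) If $N\ge2$, $p_1=p_2=2$ and $s_1=s_2=s$, there is $f\in L^{N/s}$ with $u\notin C^{0,s}(\mathbb R^N)$.*

Combining Theorem 1 with the theorem of Giovagnoli, Jesus and Silvestre [12] gives differentiability.

**Corollary 4.** *In Theorem 1(b), suppose that $N\ge2$, that $(1-s_1)p_1\ne(1-s_2)p_2$, and that the index giving the smaller of these two numbers has $p_i\ge2$. Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$.*

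### Previous results

*Two operators.* For $p_2<p_1$, Giacomoni, Kumar and Sreenadh [1] proved interior Hölder continuity for $f\in L^\gamma$, and global Hölder continuity for bounded $f$ in $C^{1,1}$ domains. Both exponents are small and unspecified. Explicit exponents are known in the following cases.

- For $2\le p_2\le p_1$ and bounded $f$, [2] gives almost optimal exponents, including every global exponent below $s_1$.
- For $s_1=s_2$, $p_i\ge2$ and bounded data, fine boundary regularity is studied in [3].
- For $f=0$, Garain and Lindgren [4] give an explicit interior exponent.
- For $p_1\le p_2$, $s_2p_2\le s_1p_1$ and bounded $f$, Biswas and Sen [6], following Biswas and Topp [5], obtain the interior exponent $\min\{1,s_1p_1/(p_1-1)\}$ for viscosity solutions when $s_1p_1\ne p_1-1$. They obtain more for Hölder continuous $f$.

Gradient regularity for viscosity solutions of certain double phase equations is proved in [7].

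*One operator.* Every interior exponent below $\min\{1,\Theta\}$ is obtained in [8, 9]. The endpoint $\Theta<1$ is known for $p\ge2$ [10], for $sp>p-1$ [11], and for bounded $f$ [5]; see [15, §1.1] for a survey. Lipschitz continuity for bounded $f$ and $sp>p-1$ is proved in [5]. Estimates in $C^{1,\alpha}$ are proved for $f=0$ in certain ranges [12, 13], and for $p\ge2$, $\Theta>1$ in [14].

The best global result is due to Iannizzotto and Mosconi [15]: in $C^{1,1}$ domains, $u\in C^{0,\alpha}(\overline\Omega)$ whenever $\alpha\le s$ and $\alpha<\Theta$. They conjecture [15, §1.2] that $u\in C^{0,\min\{\Theta,s\}}(\overline\Omega)$ whenever $\Theta>0$.

### What is new

For two operators, Theorems 1–3 give the exact exponents, with unbounded data and no restriction on $p_i,s_i$. To my knowledge, no explicit exponent was previously available for unbounded $f$.

The results are also new for one operator. Theorems 2 and 3(c) settle the conjecture of [15]. Theorem 1 supplies the remaining interior endpoints for $p<2$, and the Lipschitz bound for $p<2$ with unbounded data.

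### Method

Write $\tau_aw=w(\cdot+a)-w$. Since $\tau_{2a}u(y)=\tau_au(y)+\tau_au(y+a)$, the set $\{\tau_au>\frac12\sup\tau_{2a}u\}$ cannot contain both $y$ and $y+a$. It is therefore thin at scale $|a|$. A comparison estimate on thin sets then bounds $\sup\tau_au$ by $\frac12\sup\tau_{2a}u$ plus a small error. The same estimate controls $u$ in thin boundary layers.

The comparison estimate is a De Giorgi–Stampacchia iteration, in the spirit of maximum principles in narrow domains. Comparing $\tau_a$ with $\frac12\tau_{2a}$ is the device behind Marchaud's inequality. Section 5 uses Campanato's perturbation scheme, and the barriers are built from those of [17].

## 2. Comparison on thin sets

Set
$$p_0=\min\{p_1,p_2\},\qquad P=\max\{2,p_1,p_2\},\qquad\sigma=\min\{1,s_1p_1,s_2p_2\}.$$
Suprema and pointwise inequalities are understood almost everywhere. The letter $c$ denotes small positive constants.

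Suppose $\phi\in W^{s_i,p_i}(\mathbb R^N)$ vanishes outside a set of measure $\rho^N$. The Sobolev–Poincaré inequality gives
$$\|\phi\|_{L^m}\le C\rho^{N/m-N/p_i+s_i}[\phi]_i\tag{2.1}$$
for every $m\in[1,\infty]$ that makes the exponent positive.

Since $\mu\le N$ and $\mu<s_jp_j$, we have $N/p_j-s_j<N-\mu$. Choose $N/m$ between these numbers, or $m=\infty$ if $\gamma=1$. Hölder's inequality then gives
$$\int|f\phi|\le C\|f\|_{M^\gamma}\,\rho^{N/p_j'+s_j-\mu}[\phi]_j .\tag{2.2}$$
Hence the Dirichlet solution exists and is unique. By mollification, local solutions may be tested with any $\phi\in X_0(U)$, $U\Subset\Omega$.

A *kernel* is a pair $k=(k_1,k_2)$ such that $0\le k_i(\rho)\le\rho^{-s_ip_i}$ and $\rho^\sigma k_i(\rho)$ is nonincreasing. Put
$$g_k(t,\rho)=\sum_iJ_i(t)k_i(\rho),\qquad \langle L_ku,\phi\rangle=\iint g_k(\delta u,|x-y|)\,\delta\phi\,\frac{dx\,dy}{|x-y|^N}.$$
For $k_i=\rho^{-s_ip_i}$ we write $g$ instead of $g_k$. We write $L^R$ for the operator with kernel $\rho^{-s_ip_i}\mathbf 1_{\rho\le R}$. We use three elementary inequalities:
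$$T^{p_0-1}g_k(t,\rho)\le g_k(Tt,\rho)\le T^{P-1}g_k(t,\rho)\qquad(T\ge1,\ t\ge0),\tag{2.3}$$
$$J_i(\xi+h\omega)-J_i(\xi)\ge ch^{P-1}\omega^{p_i-1}\qquad(|\xi|\le\omega,\ 0\le h\le1),\tag{2.4}$$
$$|J_i(\xi+t)-J_i(\xi)|\le C\big(|t|^{p_i-1}+\mathbf 1_{p_i>2}|\xi|^{p_i-2}|t|\big).\tag{2.5}$$

Call a set $A$ *$r$-thin* if $|B_r(x)\setminus A|\ge4^{-N}|B_r|$ for a.e. $x\in A$.

**Lemma 5.** *If $\tau_aw>\lambda$ and $\tau_{2a}w\le2\lambda$ on $A$, then $A$ is $2|a|$-thin.*

*Proof.* For a.e. $y\in B_{|a|}(x)$, one of $y$ and $y+a$ lies in $B_{2|a|}(x)\setminus A$. So this set has measure at least $\frac12|B_{|a|}|$. ∎

**Lemma 6.** *Let $k$ be a kernel, let $r,\omega,\eta>0$, and suppose $G:=g_k(\omega,r)>0$. Let $u,v,\psi$ be measurable, $W=u-v-\psi$, and $A=\{W>0\}$. Suppose that*
$$\langle L_ku-L_kv,\phi\rangle\le\int f\phi\quad\text{for all }\phi=\min\{(W-l)_+,m\},\ l\ge0,\ m>0,$$
*with absolutely convergent integrals. Assume further:*

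*(i) $A$ has finite measure and is $r$-thin.*

*(ii) For $x\in A$ and $y\in B_r(x)$, we have $|\delta v|\le\omega$ and $|\delta\psi|\le\eta\omega|x-y|/r$.*

*(iii) For $x\in A$, we have $\int D(x,y)|x-y|^{-N}dy\le\eta\omega G$, where*
$$D=\sum_i\big(|\delta\psi|^{p_i}+\mathbf 1_{p_i>2}|\delta v|^{p_i-2}|\delta\psi|^2\big)k_i(|x-y|).$$

*(iv) One of the following holds:*

- *(F1) $|f|\le\eta G$ on $A$;*
- *(F2) $k_j(\rho)=\rho^{-s_jp_j}$ for $\rho\le r$, and $\|f\|_{M^\gamma(A)}(r^\Theta/\omega)^{p_j-1}\le\eta$.*

*If $\eta\le\eta_0$, then*
$$W\le C\eta^{1/P}\omega\,\log(2+|A|r^{-N}).$$
*The logarithm can be omitted if $\psi$ is constant, (F2) holds and $\mu>0$. The constants $C,\eta_0>0$ depend only on $N,p_i,s_i$, and on $\gamma$ in case (F2).*

*Proof.* Put $A_l=\{W>l\}$. Suppose $l\ge0$ and $|A_l|\le\frac12|B_\rho|$, and let $\varrho=\min\{\rho,r\}$. Then
$$|B_\varrho(x)\setminus A_l|\ge4^{-N}|B_\varrho|\qquad(x\in A).\tag{2.6}$$
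Let $0<h\le1$. If $\psi$ is not constant, assume also $h\ge2\eta\varrho/r$. Test with $\phi=\min\{(W-l)_+,h\omega\}$ and consider the integrand
$$I=\big[g_k(\delta u,|x-y|)-g_k(\delta v,|x-y|)\big]\delta\phi .$$
It vanishes unless $x$ or $y$ lies in $A_l$.

We have $\delta u-\delta v=\delta W+\delta\psi$, $\delta\phi\,\delta W\ge0$ and $|\delta\phi|\le|\delta W|$. If $I<0$, then $\delta W$ and $\delta W+\delta\psi$ have opposite signs, so both have modulus at most $|\delta\psi|$. By (2.5), it follows that $I\ge-CD$ everywhere.

If $x\in A_{l+h\omega}$ and $y\in B_\varrho(x)\setminus A_l$, then $\delta\phi=h\omega$ and $\delta u-\delta v\ge h\omega/2$. For these pairs (2.4) gives $I\ge ch^P\omega\,g_k(\omega,\varrho)$. Using (2.6), (iii) and the symmetry of $D$, we obtain
$$ch^Pg_k(\omega,\varrho)\,|A_{l+h\omega}|\le\int_{A_l}|f|+C\eta G|A_l| .$$
The last term is absent if $\psi$ is constant.

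Now $g_k(\omega,\varrho)\ge(r/\varrho)^\sigma G$. In case (F2) we also have
$$\frac1{g_k(\omega,\varrho)}\int_{A_l}|f|\le\frac{C\|f\|_{M^\gamma(A)}\rho^{N-\mu}}{\omega^{p_j-1}\varrho^{-s_jp_j}}\le C\eta\rho^N(\rho/r)^{-\mu}(\varrho/r)^{s_jp_j}.$$
Therefore
$$|A_{l+h\omega}|\le Ch^{-P}\eta\,\chi(\rho/r)\,\rho^N,\qquad\chi(T)=\min\{T,1\}^b,\tag{2.7}$$
where $b=\sigma$ in case (F1) and $b=\min\{\sigma,s_jp_j-\mu\}$ in case (F2). If $\psi$ is constant and (F2) holds, we may instead take $\chi(T)=T^{-\mu}\min\{T,1\}^{s_jp_j}$.

Assume $|A|>0$. Choose $\rho_0$ with $|B_{\rho_0}|=2|A|$, and set
$$\rho_n=2^{-n}\rho_0,\qquad h_n=C_1\big(\eta\chi(\rho_n/r)\big)^{1/P},\qquad l_n=\omega\sum_{m<n}h_m .$$
For $C_1\ge2$ and $\eta\le\eta_0:=C_1^{-P}$, each $h_n$ meets the requirements on $h$, because $\chi\le1$ and $b\le1$. If $C_1$ is large, (2.7) gives $|A_{l_n}|\le\frac12|B_{\rho_n}|$ by induction. Thus $W\le\omega\sum_nh_n$.

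The terms with $\rho_n\le r$ form a geometric series. There are at most $C\log(2+|A|r^{-N})$ other terms. With the second choice of $\chi$ and $\mu>0$, these also form a geometric series. ∎

## 3. Local boundedness

Let $u$ be a local solution and $B_{2R}\Subset\Omega$. For $l\ge0$ set
$$R_n=R(1+2^{-n}),\qquad w_n=(u-l-1+2^{-n})_+,$$
$$\rho_n^N=|\{w_n>0\}\cap B_{R_n}|,\qquad Y_n=\sum_i\int_{B_{R_n}}w_n^{p_i}.$$
Let $\zeta$ be a standard cutoff equal to $1$ on $B_{R_{n+1}}$ and supported in $B_{(R_n+R_{n+1})/2}$. Put $\zeta_i=\zeta^{P/p_i}$ and $D_n=\sum_i[w_n\zeta_i]_i^{p_i}$.

Test with $w_n\zeta^P$, which equals $w_n\zeta_i^{p_i}$ for both $i$. On $B_{R_n}\times B_{R_n}$ use the pointwise Caccioppoli inequality [16, proof of Theorem 1.4]:
$$J_i(\delta u)\,\delta(w_n\zeta_i^{p_i})\ge c|\delta(w_n\zeta_i)|^{p_i}-C\max\{w_n(x),w_n(y)\}^{p_i}|\delta\zeta_i|^{p_i}.$$
For $y\notin B_{R_n}$ and $w_n(x)>0$, use $J_i(\delta u)\ge-|u(y)|^{p_i-1}$. Since $\int_{B_{R_n}}w_n\le Y_n+\rho_n^N$, we obtain
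$$D_n\le Cb^n(Y_n+\rho_n^N)+C\int|f|w_n\zeta_j .$$
Here $C,b>1$ may depend on $u$ and $R$, but not on $l$ or $n$.

By (2.2) and Young's inequality, the last term is at most $\frac12D_n+C\rho_n^{N+\Theta-\mu}$. Put $e=\min\{N,N+\Theta-\mu\}>0$ and $Z_n=Y_n+\rho_n^e$. Then $D_n\le Cb^nZ_n$. By (2.1),
$$Y_{n+1}\le C\rho_n^\sigma D_n,\qquad\rho_{n+1}^N\le C2^{np_j}\rho_n^{s_jp_j}D_n .$$
After enlarging $b$, this gives
$$Z_{n+1}\le Cb^n\big(Z_n^{1+\sigma/e}+Z_n^{(e+s_jp_j)/N}\big).$$
Both exponents exceed $1$, and $Z_0\to0$ as $l\to\infty$. So $Z_n\to0$ for large $l$, which means $u\le l+1$ in $B_R$. The same argument applies to $-u$.

## 4. Bounded right-hand sides

**Proposition 7.** *Let $0\le\nu\le1$ satisfy $\Theta(\nu)<1$, and let $R,H>0$. Let $v\in W^{s_1,p_1}(B_{2R})\cap W^{s_2,p_2}(B_{2R})$ satisfy $\operatorname{osc}_{B_{2R}}v\le H$. Suppose $\langle L^Rv,\phi\rangle=\int f_0\phi$ for all $\phi\in X_0(B_{R/2})$, where $|f_0|\le g(H,R)$. Then*
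$$g(\operatorname{osc}_{B_\rho}v,\rho)\le C(R/\rho)^\nu g(H,R)\qquad(0<\rho\le R/4),$$
*with $C=C(N,p_i,s_i,\nu)$.*

*Proof.* **Step 1: normalisation.** Replace $v$ by $(v(R\,\cdot)-\inf_{B_{2R}}v)/H$, extended by zero outside $B_2$. Then $|v|\le1$ and $L_kv=f_0$ in $B_{1/2}$, with a new $f_0$ satisfying $|f_0|\le1$. The kernel is
$$k_i(\rho)=a_i\rho^{-s_ip_i}\mathbf 1_{\rho\le1},\qquad a_i=\frac{H^{p_i-1}R^{-s_ip_i}}{g(H,R)},\qquad a_1+a_2=1 .$$
All constants below are independent of the $a_i$. It suffices to prove
$$g_k(|\tau_zv|,|z|)\le C|z|^{-\nu}\quad\text{in }B_{1/4},\qquad0<|z|\le1.\tag{4.1}$$
Indeed, two points of $B_\rho$ can be compared through a third point in $B_{3\rho}\setminus B_{2\rho}$, and scaling back gives the claim.

**Step 2: regularisation.** For $0<\varepsilon<1$, let $k_i^\varepsilon(\rho)=k_i(\rho)$ for $\rho\ge\varepsilon$, and $k_i^\varepsilon(\rho)=k_i(\varepsilon)(\varepsilon/\rho)^\sigma$ for $\rho<\varepsilon$. Then $k^\varepsilon$ is a kernel, and $k^\varepsilon\uparrow k=:k^0$ as $\varepsilon\downarrow0$. Let $w_\varepsilon$ minimise
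$$F_\varepsilon(w)=\sum_i\frac1{p_i}\iint_{\{x\text{ or }y\in B_{1/2}\}}|\delta w|^{p_i}k_i^\varepsilon(|x-y|)\frac{dx\,dy}{|x-y|^N}-\int_{B_{1/2}}f_0w$$
among functions equal to $v$ outside $B_{1/2}$. The interactions with the complement of $B_{1/2}$ make $F_\varepsilon$ coercive and strictly convex. In particular, $v$ is the unique minimiser of $F_0$.

Apply Lemma 6 with (F1) to $\pm w_\varepsilon$ and the constant function $1$, with $\psi=0$, $r=1$ and $\omega$ large. This gives $|w_\varepsilon|\le C_0$.

Let $\bar w$ be a weak-* limit point of $w_\varepsilon$ as $\varepsilon\to0$. By lower semicontinuity, for each $\varepsilon'>0$,
$$F_{\varepsilon'}(\bar w)\le\limsup_{\varepsilon\to0} F_\varepsilon(w_\varepsilon)\le F_0(v).$$
Monotone convergence gives $F_0(\bar w)\le F_0(v)$, so $\bar w=v$.

Write $w=w_\varepsilon$ and $d(x)=\frac12-|x|$, and define the finite number
$$\Lambda=\sup_{\varepsilon\le|z|\le1}\ \sup_{B_{1/2}}\ d^P|z|^\nu g_k(|\tau_zw|,|z|).$$
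For fixed $z$, a pointwise bound on $|\tau_zw|$ passes to weak-* limits. So (4.1) follows once $\Lambda$ is bounded independently of $\varepsilon$.

**Step 3: the local modulus.** Let $K\ge16$ be a large constant to be chosen, and suppose $\Lambda\ge K$. Fix $a$ with $r=|a|\in[\varepsilon,1]$. Where $d\le K^2r$, we have
$$d^Pr^\nu g_k(|\tau_aw|,r)\le CK^{2P}.\tag{4.2}$$
Now fix $x_0$ with $d_0=d(x_0)>K^2r$. Put $\Lambda'=\Lambda\,((1-1/K)d_0)^{-P}$, and define $m(\rho)>0$ for $0<\rho\le1$ by
$$g_k(m(\rho),\rho)=\Lambda'\rho^{-\nu}.$$
Let $\theta=\max\{0,\Theta(\nu)\}<1$. Since $\theta(p_i-1)-s_ip_i\ge-\nu$ for both $i$,
$$m(T\rho)\le T^\theta m(\rho)\qquad(T\ge1,\ T\rho\le1).\tag{4.3}$$
By the definition of $\Lambda$ and (2.3), for $\varepsilon\le|z|\le1$,
$$|\tau_zw|\le m(|z|)\ \text{ in }B_{Kr}(x_0),\qquad|\tau_zw|\le Cm(|z|)\ \text{ in }B_{d_0/2}(x_0).\tag{4.4}$$
Any $z$ with $|z|\le\rho$ is the sum of a vector of length $2\rho$ and a vector of length in $[\rho,3\rho]$. Hence (4.3) and (4.4) give
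$$|\tau_zw|\le Cm(\rho)\ \text{ in }B_{Kr}(x_0)\qquad(|z|\le\rho,\ \varepsilon\le\rho\le2r).\tag{4.5}$$

**Step 4: improvement.** Let $\omega=C_2m(r)$ with $C_2$ large. Let $0\le\zeta\le1$ vanish on $B_{Kr/2}(x_0)$, equal $1$ outside $B_{Kr}(x_0)$, and satisfy $|\nabla\zeta|\le2/(Kr)$. Set
$$\psi=\tfrac12m(2r)+\omega\zeta\ \text{ in }B_{d_0/2}(x_0),\qquad\psi=\tau_aw\ \text{ elsewhere}.$$
We apply Lemma 6 to $w(\cdot+a)$, $w$ and $\psi$, at radius $2r$, with kernel $k^\varepsilon\mathbf 1_{\rho\le d_0/4}$. Here
$$G\ge c\Lambda'r^{-\nu}\ge cKd_0^{-P}.$$

By (4.4), $A\subset B_{Kr}(x_0)$, so the test functions are admissible for both $w$ and $w(\cdot+a)$. By (4.4) and Lemma 5, $A$ is $2r$-thin. Cutting the kernel at $d_0/4$ produces a right-hand side bounded by $Cd_0^{-P}\le CG/K$. Together with (4.5), this gives (i), (ii) and (F1) whenever $\eta\ge C/K$.

To check (iii), let $x\in A$ and $\rho=|x-y|\le d_0/4$. Then $y\in B_{d_0/2}(x_0)$ and
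$$|\delta\psi|\le Cm(r)\min\{1,\rho/(Kr)\}.$$
The term $|\delta\psi|^{p_i}$ therefore contributes at most
$$Ca_im(r)^{p_i}(Kr)^{-s_ip_i}\le CK^{-\sigma}\omega G .$$
For $p_i>2$, put
$$e_i=\frac{\nu(p_i-2)+s_ip_i}{p_i-1}=\nu+\frac{s_ip_i-\nu}{p_i-1}\in(0,2).$$
By the definition of $m$,
$$m(\rho)^{p_i-2}m(r)k_i(\rho)=\big[m(\rho)^{p_i-1}k_i(\rho)\big]^{\frac{p_i-2}{p_i-1}}\big[m(r)^{p_i-1}k_i(\rho)\big]^{\frac1{p_i-1}}\le\Lambda'r^{-\nu}(r/\rho)^{e_i}.$$
Use (4.4) for $\rho\ge\varepsilon$, and $|\delta w|\le Cm(\varepsilon)$ from (4.5) for $\rho<\varepsilon$. The term $|\delta w|^{p_i-2}|\delta\psi|^2$ then contributes at most $C\omega G$ times
$$\int_0^\infty\Big(\frac r\rho\Big)^{e_i}\min\Big\{1,\frac\rho{Kr}\Big\}^2\frac{d\rho}\rho+\Big(\frac r\varepsilon\Big)^{e_i}\int_0^\varepsilon\Big(\frac\varepsilon\rho\Big)^\sigma\Big(\frac\rho{Kr}\Big)^2\frac{d\rho}\rho\le CK^{-e_i}+CK^{-2}.$$
Here we used $\varepsilon\le r$, $e_i<2$ and $\sigma\le1$.

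So Lemma 6 applies with $\eta=CK^{-c}$, and likewise to $-w$. Together with (4.3), for large $K$ it gives
$$|\tau_aw|\le\big(2^{\theta-1}+CK^{-c/P}\log K\big)m(r)\le\kappa\,m(r)\quad\text{in }B_{Kr/2}(x_0),$$
where $\kappa=(1+2^{\theta-1})/2<1$. On this ball, (2.3) yields
$$d^Pr^\nu g_k(|\tau_aw|,r)\le\Big(\frac{K+1}{K-1}\Big)^P\kappa^{p_0-1}\Lambda=:\kappa'\Lambda .$$
Fix $K$ so large that also $\kappa'<1$. These balls cover $\{d>K^2r\}$, so (4.2) gives $\Lambda\le\max\{CK^{2P},\kappa'\Lambda\}$. Hence $\Lambda\le C$. ∎

## 5. Proofs of Theorem 1 and Corollary 4

In this section constants may depend on the quantities listed in Theorem 1. By a covering argument, it suffices to work near an arbitrary point, taken as the origin.

### Proof of Theorem 1(a)

Let $B_R\Subset\Omega$ with $R\le1$, and put $o(\rho)=\operatorname{osc}_{B_\rho}u$. It suffices to prove
$$\rho^\mu g(o(\rho),\rho)\le C\qquad(0<\rho\le R),\tag{5.1}$$
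because the $j$-th term of $g$ then gives $o(\rho)\le C\rho^\Theta$.

For $r\le R/4$ we have $L^ru=f-T_r$ in $B_{r/2}$, where
$$T_r(x)=2\int_{|z|>r}g\big(u(x)-u(x+z),|z|\big)\frac{dz}{|z|^N}.$$
If $\mu=0$, then $f-T_{R/4}$ is bounded, and Proposition 7 with $\nu=0$ gives (5.1).

Now let $\mu>0$. Choose $\nu\in[0,1]$ with $\nu<\mu$ and $\Theta(\nu)<1$. We can take $\nu=1$ if $\mu>1$, and $\nu$ slightly below $\mu$ otherwise. For small $\varepsilon>0$ put
$$S=1+\sup_{\varepsilon\le\rho\le R}\rho^\mu g(o(\rho),\rho)<\infty .$$
For $\varepsilon\le r\le R/4$, splitting the integral at $|z|=R/2$ gives $|T_r|\le CSr^{-\mu}$ in $B_{r/2}$. Define $H$ by $g(H,r)=C_3Sr^{-\mu}$, where $C_3\ge4$ is so large that
$$o(2r)\le H,\qquad|T_r|\le g(H,r).$$
Since $g(r^\Theta,r)\le2r^{-\mu}$, (2.3) gives $H\ge S^{1/(P-1)}r^\Theta$.

By convex minimisation, there is $v\in u+X_0(B_{r/2})$ with $L^rv=-T_r$ in $B_{r/2}$. Apply Lemma 6 to the pairs $(v,u)$ and $(-v,-u)$, with $\psi=0$, radius $r$ and $\omega=H$. Every subset of $B_{r/2}$ is $r$-thin, and (F2) holds with $\eta=CS^{-c}$. So, if $S$ is large,
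$$\|u-v\|_\infty\le CS^{-c}H\le H/2 .$$
Proposition 7 now applies to $v$, with $r$ and $2H$ in place of $R$ and $H$. For $\theta\le1/4$ we have $o(\theta r)\le\operatorname{osc}_{B_{\theta r}}v+2\|u-v\|_\infty$, and therefore
$$(\theta r)^\mu g(o(\theta r),\theta r)\le C\big(\theta^{\mu-\nu}+\theta^{-P}S^{-c}\big)S .$$
Fix $\theta$ with $C\theta^{\mu-\nu}\le1/4$. If $S$ exceeds a fixed constant, the right side is at most $S/2$. Radii in $[\theta R/4,R]$ contribute a bounded amount to $S$, so $S\le C+S/2$. Letting $\varepsilon\to0$ proves (5.1). ∎

### Proof of Theorem 1(b)

Let $B_{5R}\Subset\Omega$ with $R\le1$. Since $\Theta(1)<1$, we may lower $\gamma$ and use (a) to get $u\in C^{0,\beta}(B_{4R})$ for every $\beta<1$. Also $L^Ru\in M^\gamma(B_{3R})$, because the discarded part of the operator is bounded there.

Put $c_0=\min\{\frac12,(\Theta-1)(p_j-1)\}$, so that $(1-s_j)p_j\le1-c_0$. Fix a small $\theta\in(0,\frac12)$ and $\beta\in(s_1,1)$ close to $1$ such that
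$$(\beta-\theta)\min\{2,p_0\}\ge1,\qquad\beta+c_0/P>1 .$$
Let $r=|a|\le r_0$ with $r_0$ small, and let $\varrho\le R$. Take $\omega=C_2r^\beta$, where $C_2\ge1$ is so large that $|\tau_zu|\le\omega$ in $B_{3R}$ for $|z|\le2r$. Set
$$\psi=\tfrac12\sup_{B_{\varrho+r^\theta}}|\tau_{2a}u|+\omega\min\{1,r^{-\theta}\operatorname{dist}(\cdot,B_\varrho)\}\quad\text{in }B_{3R},$$
and $\psi=\tau_au$ elsewhere.

Apply Lemma 6 to $u(\cdot+a)$, $u$ and $\psi$, with operator $L^R$ and radius $2r$. Its hypotheses hold with $\eta=Cr^{c_0}$, as follows.

- The set $A$ lies in $B_{\varrho+r^\theta}\subset B_{2R}$, and it is $2r$-thin by Lemma 5.
- We have $|\delta\psi|\le\omega r^{-\theta}|x-y|$ in $B_{3R}$, and $r^{1-\theta}\le r^{c_0}$. This gives (ii).
- For $p_i>2$ we have $\beta(p_i-2)+2>s_ip_i$. So the integral in (iii) is at most $C\sum_i(\omega r^{-\theta})^{\min\{2,p_i\}}\le Cr$, whereas $\omega G\ge cr^{(1-s_j)p_j}\ge cr^{1-c_0}$.
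- We have $(r^\Theta/\omega)^{p_j-1}\le r^{c_0}$. This gives (F2).

Applying the lemma also to $-u$, we find $\kappa>0$ such that
$$\sup_{B_\varrho}\frac{|\tau_au|}{|a|}\le\sup_{B_{\varrho+|a|^\theta}}\frac{|\tau_{2a}u|}{|2a|}+C|a|^\kappa .$$
Start with $\varrho=R/2$ and iterate along $a,2a,4a,\dots$ until the length exceeds $r_0$. The radius grows by at most $Cr_0^\theta\le R/2$, and the errors form a geometric series. The final difference quotient is at most $2\|u\|_{L^\infty(B_{4R})}/r_0$. Hence $|\tau_au|\le C|a|$ in $B_{R/2}$. ∎

### Proof of Corollary 4

We use [12, Theorem 1.1] together with the local bound [16, Theorem 1.1]. They give the following statement. If $2\le p<2/(1-s)$ and $(-\Delta)_p^sV=0$ in $B_2$, then for some $\alpha_0=\alpha_0(N,p,s)>0$, the norm $\|V\|_{C^{1,\alpha_0}(B_{1/2})}$ is bounded in terms of $\|V\|_{L^p(B_2)}$ and $\int_{B_1^c}|V|^{p-1}|y|^{-N-sp}dy$. The perturbation scheme below is standard; compare [14].

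Relabel the pairs as $(p,s)$ and $(q,t)$, with $(1-s)p<(1-t)q$ and $p\ge2$. The condition $\Theta>1$ says that $(1-s)p<1-\mu$. Fix
$$0<\kappa<\min\{(1-t)q-(1-s)p,\ 1-\mu-(1-s)p\}.$$
Multiply $u$ by a cutoff, and cut the kernel of the $(q,t)$ operator at distance $1$. Locally this changes $f$ by a bounded function. By Theorem 1(b), we may thus assume that $u$ is globally Lipschitz.

For small $r$ let $U(x)=(u(x_0+rx)-u(x_0))/r$. For $\phi\in C_c^\infty(B_2)$, scaling and (2.2) give
$$|\langle(-\Delta)^s_pU,\phi\rangle|\le Cr^\kappa[\phi]_{W^{s,p}}+C\iint_{r|x-y|\le1}\frac{(r|x-y|)^{(1-t)q-(1-s)p}\,|\delta\phi|}{|x-y|^{N+1-(1-s)p}}\,dx\,dy .$$
The last term is at most $Cr^\kappa[\phi]_{W^{s',1}}$, where $s'=1-(1-s)p-\kappa\in(0,s)$. By Hölder's inequality, it is at most $Cr^\kappa[\phi]_{W^{s,p}}$.

Let $V$ be the $(s,p)$-harmonic replacement of $U$ in $B_2$. By density we may test with $U-V$. Since $p\ge2$, this gives $\|U-V\|_{L^p}\le Cr^{\kappa/(p-1)}$. Since $|U(x)|\le C|x|$ and $sp>p-1$, the quoted estimate for $V$ is uniform in $r$. So, for $\theta\le1/2$,
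$$\inf_{\ell\text{ affine}}\frac1{|B_{\theta r}|}\int_{B_{\theta r}(x_0)}|u-\ell|\le Cr\big(\theta^{1+\alpha_0}+\theta^{-N}r^{\kappa/(p-1)}\big).$$
Take $\theta=r^\epsilon$, where $\epsilon(N+1+\alpha_0)=\kappa/(p-1)$. The right side becomes $C(\theta r)^{1+\alpha}$ with $\alpha=\epsilon\alpha_0/(1+\epsilon)$. Campanato's characterisation of $C^{1,\alpha}$ completes the proof. ∎

## 6. Proof of Theorem 2

We may assume $\mu>0$, replacing $\gamma=\infty$ by a finite $\gamma>N/s_1$. Then Lemma 6 with constant $\psi$ holds without the logarithm. Applying it to $\pm u$ and $0$, with $r=2\operatorname{diam}\Omega$ and $\omega$ large, gives $\|u\|_\infty\le C$.

### 6.1. Barriers

Suppose $w\in C^2(B_\rho(x))$, $\rho|\nabla w(x)|\asymp H$ and $\rho^2|D^2w|\le CH$. Then for $0<\rho''<\rho'\le\rho$,
$$\Big|\int_{\rho''<|z|<\rho'}\frac{J_i(w(x)-w(x+z))}{|z|^{N+s_ip_i}}\,dz\Big|\le CH^{p_i-1}\rho^{-s_ip_i}(\rho'/\rho)^{(1-s_i)p_i}.\tag{6.1}$$
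To see this, subtract the odd function $J_i(-\nabla w(x)\cdot z)$ from the numerator. If $p_i\ge2$, use (2.5). If $p_i<2$, use $|J_i(\xi+t)-J_i(\xi)|\le C|\xi|^{p_i-2}|t|$ and the integrability of $|z_1|^{p_i-2}$ on the unit sphere.

Consequently, if $w$ has finite tails, the principal value converges locally uniformly on any open set where $w$ is $C^2$ with nonvanishing gradient. There it represents the weak operator $L_iw$.

Let $2R$ be the exterior ball radius of $\Omega$. Fix a ball $B$ of radius $R$ with $\overline B\cap\overline\Omega=\emptyset$. Put $d=\operatorname{dist}(\cdot,B)$ and $\bar d=\min\{d,1\}$. No constant below depends on the position of $B$.

By [17, Theorem 3.6], for a bounded $C^{1,1}$ domain $U$, the function $(-\Delta)_p^s\operatorname{dist}(\cdot,U^c)^s$ is bounded in $U$ near $\partial U$. Apply this to an annulus with inner boundary $\partial B$. For $N=1$, use instead that $(-\Delta)^s_px_+^s=0$ on $(0,\infty)$ [17, Lemma 3.1]. Modifying the function away from $\partial B$ adds a bounded term, so
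$$|L_i(d^{s_i})|\le C\quad\text{for small }d>0.\tag{6.2}$$

**Lemma 8.** *Let $0<\epsilon<\beta\le s_i$ and $\Psi=\bar d^{\,\beta}-\frac12\bar d^{\,\beta+\epsilon}$. Then $\frac12\bar d^{\,\beta}\le\Psi\le\bar d^{\,\beta}$, and for small $d>0$,*
$$L_i\Psi\ge c\,d^{\beta(p_i-1)-s_ip_i+\epsilon}.$$

*Proof.* We have $\Psi=\Phi(d^{s_i})$ with $\Phi$ concave and nondecreasing. Fix $x$ with $d=d(x)$ small, and let $m=\Phi'(d^{s_i})>0$. For all $y$,
$$\Psi(x)-\Psi(y)\ge m\big(d(x)^{s_i}-d(y)^{s_i}\big).$$
Moreover,
$$md^{s_i}=\frac1{s_i}\Big(\beta d^\beta-\frac{\beta+\epsilon}2d^{\beta+\epsilon}\Big)\le\Psi(x)-\frac\epsilon{2\beta}d^{\beta+\epsilon}.$$
So for $y\in B$, the values of $J_i$ on the two sides of the first inequality differ by at least $cd^{\beta(p_i-1)+\epsilon}$. Also $\int_B|x-y|^{-N-s_ip_i}dy\ge cd^{-s_ip_i}$ and $m\le d^{\beta-s_i}$. With (6.2), this gives
$$L_i\Psi(x)\ge d^{\beta(p_i-1)-s_ip_i}\big(cd^\epsilon-Cd^{s_i}\big).$$
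The claim follows because $\epsilon<s_i$. ∎

### 6.2. An iteration in thin layers

Let $\beta\in\{s_1,s_2\}$ and let $\Psi$ be as in Lemma 8. For $M>0$ and $r\le\min\{R,1\}/3$, call $(M,r)$ *good* if there is a function $v$ such that
$$\min\{u_+,M\Psi\}\le v\le M\Psi,\qquad v=M\Psi\ \text{ on }\{d\le3r\},\qquad Lv\ge0\ \text{ in }\{0<d<2r\}.$$

Suppose $(M,r)$ is good and $u\le M\Psi$ on $\{d\ge r\}$. Then $A=\{u>v\}$ lies in $\Omega\cap\{d<r\}$, which is compactly contained in $\{0<d<2r\}$. So the test functions of Lemma 6 are admissible.

For $x\in A$, the set $B_{2r}(x)\cap B$ contains a ball of radius $r/2$. Thus $A$ is $2r$-thin. Apply Lemma 6 with $\psi=0$ and $\omega=3Mr^\beta$, and note that $\Psi\ge r^\beta/4$ on $\{d\ge r/2\}$. Provided $r^{\Theta-\beta}/M$ is small, we obtain
$$u\le M\Big(1+C_1\big(r^{\Theta-\beta}/M\big)^\kappa\Big)\Psi\quad\text{on }\{d\ge r/2\},\qquad\kappa=\frac{p_j-1}P.\tag{6.3}$$

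Let $r_n=2^{-n}r_0$ with $r_0\le\min\{R,1\}/3$. We consider two kinds of exponent $\alpha>0$.

- If $\alpha<\beta$ and $\alpha\le\Theta$, set $M_n=Qr_n^{\alpha-\beta}$.
- If $\alpha=\beta<\Theta$, set $M_n=Q\prod_{m<n}\big(1+C_1(r_m^{\Theta-\beta}/Q)^\kappa\big)$.

There is $Q_0\ge1$, independent of $r_0$, such that for $Q\ge Q_0$ the smallness condition holds and, in both cases,
$$Qr_n^{\alpha-\beta}\le M_n\le2Qr_n^{\alpha-\beta},\qquad M_{n+1}\ge M_n\Big(1+C_1\big(r_n^{\Theta-\beta}/M_n\big)^\kappa\Big).$$
Induction with (6.3) therefore proves the following statement.

> $(*)$ If $Q\ge Q_0$, all pairs $(M_n,r_n)$ are good, and $u\le M_0\Psi$ on $\{d\ge r_0\}$, then $u\le M_n\Psi$ on $\{d\ge r_n\}$ for all $n$. In particular $u\le C\bar d^{\,\alpha}$.

### 6.3. Boundary decay

We claim that $u\le C\bar d^{\,\min\{\Theta,s_1\}}$.

*First round.* Take $\beta=s_2$ and $\epsilon=s_2/2$. By Lemma 8, $M\Psi$ is a supersolution of both $L_1$ and $L_2$ in a fixed layer around $B$, for every $M$. So all pairs with small $r$ are good. Fix $r_0$ small, and then take $Q\ge Q_0$ with $Qr_0^\alpha\ge2\|u\|_\infty$. Then $(*)$ applies.

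This proves the claim if $s_1=s_2$ or $\Theta<s_2$. In the remaining case, $s_2<s_1$ and $\Theta\ge s_2$, it gives $u\le C_0\bar d^{\,b}$ for each $b<s_2$, with $C_0$ depending on $b$.

*Second round.* In that remaining case, take $\beta=s_1$, $\epsilon=(s_1-s_2)/2$ and $\alpha=\min\{\Theta,s_1\}$. Fix $b<s_2$ so close to $s_2$ that
$$b(p_2-1)-s_2p_2>-s_1+\epsilon .\tag{6.4}$$
We show that $(M,r)$ is good whenever $r$ is small and $1\le M\le4C_0r^{b-s_1}$.

Set $v=M\Psi$ on $\{d\le3r\}$, and $v=\min\{M\Psi,C_0\bar d^{\,b}\}$ elsewhere. Then $0\le v\le12C_0d^b$. Let $0<d(x)<2r$. Since $v\le M\Psi$ with equality near $x$, Lemma 8 gives
$$L_1v(x)\ge cd^{-s_1+\epsilon}.$$
For $L_2$, use (6.1) with $\rho=d/2$ and $H=Md^{s_1}\le Cd^b$. For $|z|\ge d/2$, use $|v(x)-v(x+z)|\le C|z|^b$. This gives
$$|L_2v(x)|\le Cd^{b(p_2-1)-s_2p_2}.$$
By (6.4), $Lv\ge0$ in $\{0<d<2r\}$ for small $r$. So $(M,r)$ is good.

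Now take $Q=2C_0r_0^{b-\alpha}$. Since $\alpha>b$, we have $Q\ge Q_0$ for small $r_0$, and
$$1\le M_n\le4C_0r_0^{b-\alpha}r_n^{\alpha-s_1}\le4C_0r_n^{b-s_1}.$$
On $\{d\ge r_0\}$ we have $M_0\Psi\ge C_0r_0^{b-s_1}\bar d^{\,s_1}\ge C_0\bar d^{\,b}\ge u$. So $(*)$ proves the claim.

The same argument applies to $-u$. Admissible balls $B$ can be placed arbitrarily close to any boundary point. Hence
$$|u|\le C\operatorname{dist}(\cdot,\Omega^c)^\alpha,\qquad\alpha=\min\{\Theta,s_1\}.\tag{6.5}$$

### 6.4. From decay to Hölder continuity

For $\varepsilon>0$ put $S=\sup_{|a|\ge\varepsilon}|a|^{-\alpha}\|\tau_au\|_\infty<\infty$, and suppose $S$ is large. For $r=|a|\in[\varepsilon,1]$, let $\lambda=2^{\alpha-1}Sr^\alpha$ and $A=\{\tau_au>\lambda\}$.

By (6.5), $A\subset\Omega\cap(\Omega-a)$, so the equations for both $u$ and $u(\cdot+a)$ may be tested. By Lemma 5, $A$ is $2r$-thin. Any $z$ with $|z|\le2r$ is the sum of a vector of length $3r$ and a vector of length in $[r,5r]$. Hence $|\tau_zu|\le8Sr^\alpha=:\omega$.

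Apply Lemma 6 to $u(\cdot+a)$ and $u$, with $\psi=\lambda$ and right-hand side $\tau_af$. Since $\alpha\le\Theta$, (F2) holds with $\eta=CS^{1-p_j}$. Doing the same for $-u$, we get
$$r^{-\alpha}\|\tau_au\|_\infty\le\big(2^{\alpha-1}+CS^{-\kappa}\big)S .$$
For $|a|\ge1$ the left side is at most $2\|u\|_\infty$. Since $2^{\alpha-1}<1$, it follows that $S\le C$, independently of $\varepsilon$. This proves Theorem 2. ∎

## 7. Proof of Theorem 3

**(a)** Choose $\beta\in(\Theta,\alpha)$, and an integer $m\ge2$ with $m(p_i-1)>s_ip_i$ for both $i$. Let
$$u=(1-|x|^\beta)_+^m .$$
Since $\beta(p_i-1)-s_ip_i>-\mu\ge-N$, we have $(\beta-s_i)p_i>-N$. Hence $u\in X_0(B_1)$.

For $0<|x|<1$, apply (6.1) with $\rho=\frac12\min\{|x|,1-|x|\}$. If $|x|\ge\frac12$, take $H=\rho^m$ and use $|u(x)-u(x+z)|\le C\min\{|z|,1\}^m$ for $|z|\ge\rho$. If $|x|\le\frac12$, do the same with $\beta$ in place of $m$. All truncated integrals defining $Lu(x)$ are then bounded by
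$$C\sum_i\int_{|x|/2}^\infty\min\{t,1\}^{\beta(p_i-1)}t^{-s_ip_i-1}\,dt .$$
This function lies in $L^\gamma(B_1)$, because $\beta(p_i-1)-s_ip_i>-\mu$. By dominated convergence, $u$ satisfies the weak equation with $f=Lu\in L^\gamma$ for bounded test functions in $X_0(B_1)$. Truncation extends this to all of $X_0(B_1)$. But $u$ is not $C^{0,\alpha}$ at the origin.

**(b)** Since $f>0$ in $B_1$, we have $u\ge0$ and $\int u>0$. Suppose $u\in C^{0,\alpha}(\mathbb R^N)$ with $s_1<\alpha\le1$. For small $h>0$ put
$$u_h=u(\cdot-he_1),\qquad\zeta_h=\min\{1,h^{-1}\operatorname{dist}(\cdot,B_1^c)\},\qquad v_h=(1-\zeta_h)u_h .$$
Then $u_h-v_h\in X_0(B_1)$. The function $v_h$ is supported in $\{1-h\le|x|\le1+h\}$. It satisfies $|v_h|\le Ch^\alpha$ and $|\delta v_h|\le C\min\{|x-y|,h\}^\alpha$. Since $[u_h]_i=[u]_i$,
$$\big|[u_h-v_h]_i^{p_i}-[u]_i^{p_i}\big|\le Ch\int\frac{\min\{|z|,1\}^{\alpha(p_i-1)}\min\{|z|,h\}^\alpha}{|z|^{N+s_ip_i}}\,dz=o(h),$$
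by dominated convergence and $\alpha>s_i$. On the other hand,
$$\int f(u_h-v_h)=\int fu+h\int u+o(h).$$
For small $h$ this contradicts the minimality of $u$.

**(c)** Let $d(x)=1-|x|$. By [18], the Green function of $(-\Delta)^s$ in $B_1$ satisfies
$$\mathcal G(x,y)\asymp|x-y|^{2s-N}\min\Big\{1,\frac{d(x)^sd(y)^s}{|x-y|^{2s}}\Big\}.$$
The function $f(y)=|y-e_1|^{-s}/\log(4/|y-e_1|)$ lies in $L^{N/s}(B_1)$, because $N/s>1$. By Fatou's lemma,
$$\liminf_{x\to e_1}\frac{u(x)}{d(x)^s}\ge c\int_{B_1}\frac{d(y)^sf(y)}{|y-e_1|^N}\,dy\ge c\int_0^{1/2}\frac{dt}{t\log(4/t)}=\infty .$$
Hence $u\notin C^{0,s}(\mathbb R^N)$. ∎
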